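# Fixed Points and Bisimulation in Inquisitive Modal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciardelli and Otto proved that inquisitive modal logic, InqML, is the bisimulation-invariant fragment of first-order logic over four classes of two-sorted relational models, and that this fails over full models. We identify the missing fragment as μInqML, the extension of InqML by fixed points. Over their four classes, μInqML is also the invariant fragment of monadic second-order logic, which there quantifies over *sets of* information states. Both results hold for arbitrary models and in restriction to finite ones. The finite case rests on a Myhill–Nerode theorem for μInqML. We also determine the optimal modal depth in the original theorem.

## 1 Introduction

Inquisitive modal logic lets modalities apply to questions as well as statements. Its models can be presented as relational structures with one sort for worlds and one for information states. Ciardelli and Otto [1, 2] introduced inquisitive bisimilarity $\sim$ and proved $\mathsf{FO}/{\sim}\equiv\mathrm{InqML}$ over all, all finite, all locally full, and all finite locally full relational models. Analogues have since been obtained for epistemic models [3] and for pseudo-models [4].

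None of these results covers *full* models, in which every set of worlds is available as a state. There, well-foundedness is first-order definable and $\sim$-invariant, but lies outside InqML [1]. We show that fixed points are exactly what is missing. The main tool is a criterion for definability over finite models.

**Theorem 1 (inquisitive Myhill–Nerode theorem).** *A $\sim$-closed class of finite pointed models is definable in μInqML if and only if it has finite index, that is, it distinguishes only finitely many kinds of pieces attached at one entry and one exit point (Definition 7).*

**Theorem 2.** *The following hold for properties of worlds, both over arbitrary models and in restriction to finite models.*

1. *Over full relational models, $\mathsf{FO}/{\sim}\equiv\mu\mathrm{InqML}$.*
2. *Over all relational models, and over locally full ones, $\mathsf{MSO}/{\sim}\equiv\mu\mathrm{InqML}$.*

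In the finite versions, invariance is assumed only between finite models. With [1] and Observation 16 we obtain the following table, valid in both readings.

| Relational models | $\mathsf{FO}/{\sim}$ | $\mathsf{MSO}/{\sim}$ |
|---|---|---|
| all, or locally full | InqML [1] | μInqML |
| full | μInqML | strictly more than μInqML |

We extend Theorem 2 to properties of states and, in its unrestricted reading, to epistemic models. For the top left entry we show that quantifier rank $q\ge3$ costs modal depth exactly $2^{q-1}$ in the worst case.

For transition systems, invariant MSO is the modal μ-calculus. This is due to Janin and Walukiewicz [5] in general, and to Colcombet, Doumane and Kuperberg [6] in the finite. Coalgebraic versions [7, 8] treat arbitrary models and quantification over sets of points. Part 1 is the inquisitive counterpart of these theorems. Part 2 concerns a stronger logic. A set of two-element states is a graph, so two-sorted MSO has second-order power inside every state. It can say, for instance, that a state contains equally many $p$-worlds and non-$p$-worlds.

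The plan of our proof of Theorem 1 comes from [6]: pass to extremal objects, split them into unary directions, and reduce acceptance to a condition on paths in the manner of Wilke [9]. We carry it out with greatest fixed point equations in place of ranked tree algebras. This accommodates inquisitive states of unbounded size and needs no result from [6]. For arbitrary models we adapt the automata method of [5, 7, 10].

## 2 Inquisitive modal logic with fixed points

### 2.1 Inquisitive Modal Models

Fix finite sets of atoms and agents. The setting of [1] is that of a single agent.

An *inquisitive state* over a set $X$ is a non-empty, downward closed family of subsets of $X$. A *description* $\lambda$ over $X$ consists of a set of atoms and an inquisitive state $\Pi_a$ for each agent $a$. Let $F(X)$ be the set of descriptions over $X$. A map $h\colon X\to Y$ sends $\lambda$ to $h[\lambda]\in F(Y)$, which has the same atoms and the inquisitive states $\{h[s]:s\in\Pi_a\}$.

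A *model* is a pair $M=(W,\Lambda)$ with $\Lambda\colon W\to F(W)$. We write $\Sigma_a(w)$ for the inquisitive states in $\Lambda(w)$ and put $\sigma_a(w)=\bigcup\Sigma_a(w)$. "Pointed" means world-pointed unless stated otherwise.

### 2.2 Syntax and Semantics

We write $\sqcup$ for inquisitive disjunction. A state $s\subseteq W$ supports

- $p$ if $p$ holds throughout $s$, and $\bot$ if $s=\emptyset$;
- $\varphi\wedge\psi$ if it supports both, and $\varphi\sqcup\psi$ if it supports at least one;
- $\varphi\to\psi$ if each subset of $s$ that supports $\varphi$ supports $\psi$;
- $\Box_a\varphi$ if $\sigma_a(w)$ supports $\varphi$ for all $w\in s$;
- $\boxplus_a\varphi$ if each member of $\Sigma_a(w)$ supports $\varphi$ for all $w\in s$.

As usual, $\neg\varphi$ is $\varphi\to\bot$ and $\varphi\vee\psi$ is $\neg(\neg\varphi\wedge\neg\psi)$. Truth at $w$ is support at $\{w\}$. A formula is *truth-conditional* if it is supported by exactly the subsets of its truth set.

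**Definition 3.** μInqML adds variables $X$, which behave like atoms, and formulae $\mu X.\varphi$. Here $X$ must be *positive* in $\varphi$: each free occurrence lies within an even number of antecedents. A state supports $\mu X.\varphi$ if it is contained in the least fixed point of the monotone map
$$A\mapsto\{w: M[X\mapsto A],w\models\varphi\}.$$

Fixed point formulae are truth-conditional, and greatest fixed points are definable by duality.

## 3 Inquisitive Bisimulation

Let $Z\subseteq X\times Y$. Two sets $s\subseteq X$ and $t\subseteq Y$ *match* if every element of either is $Z$-related to an element of the other. Write $\lambda\mathrel{\bar Z}\lambda'$ if the descriptions have the same atoms and, for each $a$, every member of $\Pi_a$ matches a member of $\Pi'_a$ and vice versa.

A *bisimulation* is a relation $Z$ such that $wZw'$ implies $\Lambda(w)\mathrel{\bar Z}\Lambda'(w')$. This is the back-and-forth form of the game in [1]. A *homomorphism* is a map $h$ with $\Lambda'(h(w))=h[\Lambda(w)]$. Its graph is a bisimulation.

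**Lemma 4.** *$\lambda\mathrel{\bar Z}\lambda'$ if and only if some $\zeta\in F(Z)$ projects to both $\lambda$ and $\lambda'$.*

*Proof.* The two projections of a subset of $Z$ match, which gives "if". Conversely, let the $a$-states of $\zeta$ be the subsets of $Z$ whose projections lie in $\Pi_a$ and $\Pi'_a$. If $s$ and $t$ match, then $Z\cap(s\times t)$ projects onto both. ∎

Thus every bisimulation is itself a model, and its projections are homomorphisms. For a homomorphism $h$, induction on $\varphi$ shows that $s$ supports $\varphi$ iff $h[s]$ does. In this induction variables are interpreted by preimages, and $h^{-1}$ commutes with the stages of a fixed point. Hence μInqML is $\sim$-invariant.

We use the cover modality of Moss [11]. For finite $I$, $\lambda\in F(I)$ and sets $A_i\subseteq W$, put
$$\nabla\lambda(A_i)_{i\in I}=\{w:\Lambda(w)\mathrel{\bar Z}\lambda\},\qquad\text{where } Z=\{(v,i):v\in A_i\}.$$

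**Lemma 5.** *$\nabla\lambda(X_i)_{i\in I}$ is defined by an InqML formula that is positive in the $X_i$.*

*Proof.* Conjoin the literals prescribed by $\lambda$ with, for each $a$,
$$\boxplus_a\bigsqcup_{t\in\Pi_a}\bigvee_{i\in t}X_i\quad\wedge\bigwedge_{\emptyset\ne t\in\Pi_a}\neg\boxplus_a\bigsqcup_{i\in t}\neg X_i .$$
The first conjunct says that each $s\in\Sigma_a(w)$ lies in $\bigcup_{i\in t}A_i$ for some $t\in\Pi_a$. Equivalently, $s$ matches a subset of some $t$. The second says that for each $t$, some $s\in\Sigma_a(w)$ meets every $A_i$ with $i\in t$. Equivalently, a subset of some $s$ matches $t$. Downward closure finishes the proof. ∎

Given variables $(X_p)_{p\in Q}$ with $Q$ finite, call $\nabla\lambda(\alpha_i)_i$ *basic* if the $\alpha_i$ are built from these variables by finite conjunctions and disjunctions. Colour each world by the set of variables true there. The truth of a basic formula at $w$ depends only on the image of $\Lambda(w)$ in the finite set $F(\wp(Q))$. Every disjunction of basic formulae is therefore equivalent to a finite one.

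A *modal automaton* assigns to each $q\in Q$ a priority and a disjunction $\delta_q$ of basic formulae. In position $(w,q)$ of its game, player ∃ chooses sets $(A_p)$ that make $\delta_q$ true at $w$. Player ∀ then moves to some $(v,p)$ with $v\in A_p$. A player who cannot move loses, and infinite plays are decided by the parity condition.

**Fact 6.** *Player ∃ has a positional winning strategy on her winning region. There are truth-conditional μInqML sentences $\psi_q$ that hold at $w$ iff she wins from $(w,q)$, and $\psi_q\equiv\delta_q((\psi_p)_p)$.*

Indeed, parity games are positionally determined, and the winning region is a nested fixed point of the monotone one-step map. Bekić's principle reduces simultaneous fixed points to single ones. See [12, 13].

## 4 A Myhill–Nerode theorem

All models in this section are finite.

### 4.1 Pieces and Operators

A *piece* is a finite set $T$ with a root, a subset of *exits*, and a description $\Lambda(u)\in F(T)$ for each non-exit $u$. It is *proper* if the root is not an exit. Pointed models are the pieces without exits. To *link* an exit to an element is to replace it by that element everywhere, including as root.

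**Definition 7.** A *context* $C$ is a piece with exactly one exit $h_0$ and a designated element $h_1$. For a proper piece $d$, the pointed model $C[d]$ arises by linking all exits of $d$ to $h_1$ and then $h_0$ to the root of $d$. Its root is that of $C$.

For a class $L$ of pointed models, put $d\approx d'$ if $C[d]\in L\Leftrightarrow C[d']\in L$ for all $C$. We say that $L$ has *finite index* if $\approx$ has finitely many classes.

Definable classes have finite index by Section 5. For the converse, fix a $\sim$-closed class $L$ of finite index. Call the $\approx$-class $\theta(d)$ the *type* of $d$, and let $\Theta$ be the set of types.

**(T1)** Bisimilar pointed models have the same type, and the type of a pointed model determines whether it lies in $L$.

**(T2)** $\theta(C[d])$ depends only on $C$ and $\theta(d)$.

The first holds because contexts preserve bisimilarity and there is a one-element context. The second holds because contexts compose.

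Now let $\mathcal X$ be a set of pieces whose exits are labelled by variables $x_1,\dots,x_k$. For a model $M$ and sets $A_j\subseteq W$, consider the maps from members of $\mathcal X$ to $M$ that satisfy the homomorphism condition at non-exits and send $x_j$-exits into $A_j$. Let $f^M(A_1,\dots,A_k)$ be the set of images of roots under these maps.

The family $f=(f^M)_M$ of monotone maps is the *operator generated by* $\mathcal X$. It is *proper* if it is generated by proper pieces. Inclusions, unions, compositions and greatest fixed points $\nu$ of operators are taken model by model.

**Lemma 8.** *Variables and unions of operators are operators, and each $\nabla\lambda$ is a proper operator. A composition of operators is an operator, and is proper if the outer one is. The components of the greatest solution of a finite system $y_n=f_n(\bar x,\bar y)$ with proper $f_n$ are proper operators.*

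The proof is in Appendix A.1. A nullary operator $Y$ is a class of pointed models, and we write $\theta(Y)$ for the set of their types.

**(T3)** For unary $f$, the set $\theta(f(Y))$ depends only on $f$ and $\theta(Y)$.

To see this, note that the members of $f(Y)$ are homomorphic images of generators of $f$ with generators of $Y$ attached at the exits. By (T2), the attached models can be exchanged one at a time for others of the same type.

For proper unary operators, put $f\simeq f'$ if
$$\theta(f(Y))=\theta(f'(Y))\quad\text{and}\quad\theta(\nu(fg))=\theta(\nu(f'g))$$
for all nullary $Y$ and all proper unary $g$.

**Lemma 9.** *The relation $\simeq$ is a congruence for composition and has finitely many classes. If $f\simeq f'$, then $\theta(\nu f)=\theta(\nu f')$.*

The proof is in Appendix A.2.

### 4.2 Rules and Networks

For $\lambda\in F(I)$ with $I$ finite, and a tuple $c=(c_i)_{i\in I}$ of unary operators, put
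$$\mathrm{Mix}(\lambda,c)=\nu y.\nabla\lambda(c_i(y))_{i\in I}.$$
Call $c$ *safe* for $(\tau,\lambda)$ if $\theta(\mathrm{Mix}(\lambda,c))=\{\tau\}$.

On any one finite model, a chain of tuples takes only finitely many values. So the union of a chain of safe tuples is safe. By Zorn's lemma, every safe tuple extends to a maximal one.

**Definition 10.** A *rule* is a triple $R=(\tau,\lambda,c)$ with $c$ maximal safe for $(\tau,\lambda)$. A *network* consists of finitely many nodes $n$, each with a rule $R_n=(\tau_n,\lambda_n,c^n)$ over an index set $I_n$, and a set of *edges* $(n,i,m)$ with $i\in I_n$. Let $(Y_n)$ be the greatest solution of
$$y_n=\nabla\lambda_n\Big(c^n_i(y_n)\cup\bigcup_{(n,i,m)\text{ an edge}}y_m\Big)_{i\in I_n}.\tag{1}$$
The network is *sound* if $\theta(Y_n)=\{\tau_n\}$ for all $n$.

Fix a node $n$. Let $(D_m(y))_{m\neq n}$ be the greatest solution of the other equations with $y_n=y$ as a parameter, and let $D_n(y)=y$. These operators do not depend on the equation for $n$. By Bekić's principle,
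$$Y_n=\mathrm{Mix}\Big(\lambda_n,\big(c^n_i\cup\textstyle\bigcup_{(n,i,m)}D_m\big)_i\Big),\qquad Y_m=D_m(Y_n).\tag{2}$$
This holds for arbitrary tuples in (1), whether or not they are safe.

**Lemma 11.** *Every model $M$ carries a sound network with node set $W$, $I_v=W$, $\lambda_v=\Lambda(v)$, $\tau_v=\theta(M,v)$, and edges $(v,u,u)$ for all $v,u\in W$.*

*Proof.* Start with all $c^v_u$ empty. The post-fixed points of (1) are then exactly the bisimulations with $M$, so $\theta(Y_v)=\{\tau_v\}$ for all $v$.

Treat the nodes in turn, maintaining these equalities. When $v$ is reached, (2) shows that $(D_u)_u$ is safe for $(\tau_v,\lambda_v)$. Let $c^v$ be a maximal safe extension. By (2), the new $Y_v$ is $\mathrm{Mix}(\lambda_v,c^v)$, so $\theta(Y_v)$ is unchanged. By (2) and (T3), so is every $\theta(Y_u)$. ∎

For a rule $R=(\tau,\lambda,c)$ and an index $i$, define $f_{R,i}(x)$ like $\mathrm{Mix}(\lambda,c)$, but with $c_i(y)\cup x$ as the $i$-th argument of $\nabla\lambda$. This is a proper operator. Its values contain $\mathrm{Mix}(\lambda,c)$, which is a non-empty class. For an edge $e=(n,i,m)$, write $f_e=f_{R_n,i}$.

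**Proposition 12.** *A network is sound if and only if it satisfies both of the following.*

- **(L)** *For each edge $e=(n,i,m)$, if $\theta(Y)=\{\tau_m\}$ then $\theta(f_e(Y))=\{\tau_n\}$.*
- **(C)** *For each closed walk $e_1\cdots e_k$ at a node $n$, $\theta(\nu(f_{e_1}\cdots f_{e_k}))=\{\tau_n\}$.*

*Proof.* Suppose the network is sound. Adding $f_e(Y_m)$ to $Y_n$ gives a post-fixed point of (1). Hence $\emptyset\ne f_e(Y_m)\subseteq Y_n$, and (L) follows by (T3).

For (C), let $(B_j)$ be the greatest solution of the cyclic system $B_j=f_{e_j}(B_{j+1})$. Assign to each node the union of those $B_j$ for which $e_j$ starts there. This is again a post-fixed point of (1), so $\emptyset\ne\nu(f_{e_1}\cdots f_{e_k})=B_1\subseteq Y_n$.

For the converse we use induction on the number of edges. Deleting edges preserves (L) and (C).

Suppose first that no node has two outgoing edges. A node with none has $Y_n=\mathrm{Mix}(\lambda_n,c^n)$, which is of the right type by safety. A node on a cycle $e_1\cdots e_k$ has $Y_n=\nu(f_{e_1}\cdots f_{e_k})$, so (C) applies. Every other node leads to one of these. Along the way $Y_n=f_e(Y_m)$, so (L) applies.

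Now suppose $n$ has at least two outgoing edges, and let $e=(n,i,m)$ be any of them. Deleting the other edges out of $n$ gives a sound network, by induction, with the same operators $D_m$. By (2), replacing $c^n_i$ with $c^n_i\cup D_m$ leaves $c^n$ safe. Maximality gives $D_m\subseteq c^n_i$.

This holds for every edge out of $n$. By (2), both the whole network and each of these subnetworks have $Y_n=\mathrm{Mix}(\lambda_n,c^n)$ and $Y_m=D_m(Y_n)$ for all $m$. Their solutions coincide, so the whole network is sound. ∎

### 4.3 Proof of Theorem 1

Consider infinite words of letters $([f],\tau)$, where $[f]$ is a $\simeq$-class and $\tau\in\Theta$. Call such a word *bad* if there are $f$ and $\tau$ with $\theta(\nu f)\neq\{\tau\}$ such that some suffix splits into non-empty finite blocks, each with product $[f]$ and each ending in a letter with second component $\tau$.

By Lemma 9, the bad words form an ω-regular language over a finite alphabet. Take a deterministic parity automaton for its complement [13], with state set $K$, initial state $k_0$, and transitions written $k\cdot\ell$.

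Define a modal automaton on $\Theta\times K$, with priorities taken from $K$. Let $\delta_{(\tau,k)}$ be the disjunction, over all rules $R=(\tau,\lambda,c)$, of
$$\nabla\lambda\Big(\bigvee_{\tau'}X_{(\tau',\,k\cdot([f_{R,i}],\tau'))}\Big)_{i}.\tag{3}$$
Here $\tau'$ ranges over the types for which $\theta(Y)=\{\tau'\}$ implies $\theta(f_{R,i}(Y))=\{\tau\}$. We claim that ∃ wins from $(w,(\tau,k_0))$ in $M$ iff $\theta(M,w)=\tau$.

Suppose $\theta(M,w)=\tau$, and take the network of Lemma 11. In position $(v,(\tau_v,k))$, player ∃ places each world $u$ only in the set indexed by $(\tau_u,k\cdot([f_e],\tau_u))$, where $e=(v,u,u)$. By (L), this satisfies the disjunct for $R_v$.

An infinite play follows a walk in the network. If its word were bad, two blocks would end at the same node. This would give a closed walk with product $[f^j]$ for some $j\geq1$. Since $\nu(f^j)=\nu f$, Lemma 9 shows that this walk violates (C). So ∃ wins.

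Conversely, fix a positional winning strategy. At each winning position $n$, it supplies sets $(A_p)$ that satisfy (3) for some rule $R_n$. Draw an edge $(n,i,(u,p))$ whenever $X_p$ occurs in the $i$-th argument of (3) and $u\in A_p$. Keep the nodes reachable from the initial position.

This network satisfies (L) by construction. It satisfies (C), because reaching an offending closed walk and repeating it forever would be a losing play that follows the strategy. By Proposition 12 it is sound. Assigning $\{v\}$ to each node $(v,p)$ gives a post-fixed point of (1) on $M$. Hence $(M,w)$ belongs to the solution at the initial node, and $\theta(M,w)=\tau$.

By (T1) and Fact 6, $L$ is defined by the disjunction of the sentences $\psi_{(\tau,k_0)}$, where $\tau$ ranges over the types of members of $L$. ∎

## 5 Relational inquisitive models

A *relational model* encodes $M$ as a two-sorted structure. Its sorts are $W$ and a set $S\subseteq\wp(W)$ that includes every $\Sigma_a(w)$. It carries the atoms, membership, and the relations $E_a=\{(w,s):s\in\Sigma_a(w)\}$. It is *full* if $S=\wp(W)$, and *locally full* if $S$ includes every $\wp(\sigma_a(w))$. Let $\mathrm{lf}(M)$ be the least locally full encoding of $M$.

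MSO has set quantifiers over both sorts. Let $\mathsf{MSO}_0$ be monadic second-order logic over $W$ alone, with the atoms and the predicates "$X\in\Sigma_a(w)$". Over full models it is a notational variant of FO. Over every relational model it translates into MSO, since "$X\in\Sigma_a(w)$" says that some $E_a$-successor of $w$ has the same members as $X$. The support clauses and least fixed points can be written out in $\mathsf{MSO}_0$, so
$$\mu\mathrm{InqML}\subseteq\mathsf{MSO}_0\subseteq\mathsf{MSO}.\tag{4}$$

**Lemma 13.** *For $\varphi(x)\in\mathsf{MSO}$, the class of finite $(M,w)$ with $\mathrm{lf}(M)\models\varphi(w)$ has finite index.*

*Proof.* We use the composition theorem [14]: if all common elements of two relational structures are named by constants, then their MSO theories of quantifier rank $q$ determine that of their union.

Call a world *blank* if it has no atoms and all its inquisitive states are $\{\emptyset\}$. From a proper piece $d$ form two models. In $d^0$, the exits are linked to the root. In $d^1$, they are linked to a new blank world. In $\mathrm{lf}(d^j)$, name the root, the new world if present, and all states consisting of named worlds only. Record which such states exist, together with the theories of both structures at the quantifier rank of $\varphi$. There are finitely many possible records.

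Given a context $C$, let $C^0$ be the model in which $h_0$ is made blank. Then $\mathrm{lf}(C[d])$ is the union of $\mathrm{lf}(C^0)$ and $\mathrm{lf}(d^j)$, where $j=0$ if $h_0=h_1$ and $j=1$ otherwise. The two parts share only $h_0$, $h_1$ and some subsets of $\{h_0,h_1\}$. Hence pieces with the same record are $\approx$-equivalent. ∎

With (4), this supplies the remaining direction of Theorem 1.

## 6 The ∼-invariant fragments of FO and MSO

### 6.1 Unfolding and Expansion

A *tree model* is a model whose worlds form a rooted tree in which the children of $n$ are the elements of $\bigcup_a\sigma_a(n)$. The *star* of $n$ in a tree model $T$ is the substructure of $\mathrm{lf}(T)$ on $n$, its children, and the subsets of the sets $\sigma_a(n)$. In the star, $n$ is distinguished and the atoms of the children are erased.

A *tree automaton* has a finite state set $Q$, initial states, and priorities. For each $q$ it has an arbitrary isomorphism-closed class $\Delta_q$ of stars whose children are labelled in $Q$. It accepts $T$ if the nodes can be labelled so that the root has an initial state, the star of each node labelled $q$ lies in $\Delta_q$, and every infinite branch satisfies the parity condition.

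**Lemma 14.** *For each $\varphi(x)\in\mathsf{MSO}$, some tree automaton accepts exactly the tree models $T$ for which $\varphi$ holds at the root of $\mathrm{lf}(T)$.*

The proof is in Appendix A.3.

Let $\lambda\in F(X)$, and let $\kappa\ge2^{|X|}$ be infinite. For each agent $a$ and each non-empty $s\in\Pi_a$, take $\kappa$ many *$a$-blocks*, each consisting of $\kappa$ copies of every element of $s$. All blocks are disjoint. The *expansion* $\lambda^\kappa$ is the description over their union that has the atoms of $\lambda$ and whose $a$-states are $\emptyset$ and the subsets of $a$-blocks.

**(E)** If $h\colon X\to Y$ and also $\kappa\ge2^{|Y|}$, there is an isomorphism from $\lambda^\kappa$ to $(h[\lambda])^\kappa$ that sends copies of $v$ to copies of $h(v)$.

Indeed, for each non-empty $a$-state $t$ of $h[\lambda]$, both sides have exactly $\kappa$ many $a$-blocks over $t$. Each of them has exactly $\kappa$ elements over each member of $t$.

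Let $M^\kappa_w$ be the tree model whose root is a copy of $w$ and in which each copy of $u$ has the description $\Lambda(u)^\kappa$, over fresh children. The projection to $M$ is a homomorphism.

**Proposition 15.** *For each $\varphi(x)\in\mathsf{MSO}$ there is a μInqML sentence $\psi$ with the following property. For every $(M,w)$ there is a $\kappa$ such that $M,w\models\psi$ iff $\varphi$ holds at the root of $\mathrm{lf}(M^\kappa_w)$.*

*Proof.* Take the automaton of Lemma 14. Let $\Gamma^\kappa_q$ consist of those $\gamma\in F(\wp(Q))$ for which the star described by $\gamma^\kappa$ has a labelling in $\Delta_q$ that gives each copy of a set $b\subseteq Q$ a state in $b$. There are finitely many possible families $(\Gamma^\kappa_q)_q$, so one family $(\Gamma_q)_q$ occurs for arbitrarily large $\kappa$. Define a modal automaton with the same states and priorities by
$$\delta_q=\bigvee_{\gamma\in\Gamma_q}\nabla\gamma\Big(\bigwedge_{p\in b}X_p\Big)_{b\subseteq Q}.$$

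Given $M$, choose such an infinite $\kappa\ge2^{|W|}$. Given sets $(A_p)$, put $\chi(v)=\{p:v\in A_p\}$. We claim that $\delta_q$ holds at $u$ iff the star described by $\Lambda(u)^\kappa$ has a labelling in $\Delta_q$ that gives each copy of $v$ a state in $\chi(v)$.

If there is such a labelling, (E) gives $\chi[\Lambda(u)]\in\Gamma_q$, and the corresponding disjunct holds at $u$.

Conversely, suppose the disjunct for $\gamma$ holds. Lemma 4 gives a description over $\{(v,b):b\subseteq\chi(v)\}$ that projects to $\Lambda(u)$ and to $\gamma$. Apply (E) to both projections. We obtain an isomorphism $\Lambda(u)^\kappa\cong\gamma^\kappa$ that sends each copy of $v$ to a copy of some $b\subseteq\chi(v)$. Pulling back the labelling proves the claim.

By the claim, an accepting labelling of $M^\kappa_w$ gives ∃ a winning strategy in $M$: she follows the play along a branch of the tree. Conversely, a winning strategy yields an accepting labelling, built downwards from the root. So we may take for $\psi$ the disjunction of the $\psi_q$ with $q$ initial. ∎

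### 6.2 The Characterisation Theorem

**Proof of Theorem 2.** By (4) and Section 3, μInqML is contained in each of the invariant fragments.

For part 2, let $\varphi(x)\in\mathsf{MSO}$ be $\sim$-invariant over one of the four classes. Whenever the class contains an encoding of $M$, it also contains $\mathrm{lf}(M)$, and $\varphi$ agrees on the two. It therefore suffices to define the $\sim$-closed class
$$L=\{(M,w):\mathrm{lf}(M)\models\varphi(w)\},$$
restricted to finite models where appropriate. In the finite case, apply Lemma 13 and Theorem 1. In the general case, apply Proposition 15, since $w$ is bisimilar to the root of $M^\kappa_w$.

For part 1, rewrite $\varphi\in\mathsf{FO}$ in $\mathsf{MSO}_0$. The truth of the result does not depend on the encoding, so it is invariant over all (finite) relational models. Now apply part 2. ∎

The two parts cannot be combined.

**Observation 16.** *Over full models, finite or arbitrary, $\mathsf{MSO}/{\sim}$ is strictly stronger than μInqML.*

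*Proof.* Sets of states of size at most two represent all symmetric relations on $W$. So MSO can express the invariant property that all worlds in $\sigma_a(w)$ are bisimilar. Consider a context whose root has two successors: the exit, and the start of a chain of length $m$. It separates the chain of length $m$ from the chains of other lengths. The property thus has infinite index, and Theorem 1 applies. ∎

### 6.3 Information States and Epistemic Models

**Corollary 17.** *Theorem 2 also holds for properties $\mathcal K$ of state-pointed models that are downward closed and contain every empty state.*

*Proof.* Let $\mathcal K$ be definable and invariant, and fix an agent $a$. The world property $(M,\sigma_a(w))\in\mathcal K$ is $\sim$-closed and MSO-definable over the encodings $\mathrm{lf}(M)$. By the preceding proof, it is defined by a disjunction of sentences $\psi_q$ of a modal automaton. Colour each world by the set of $q$ for which $\psi_q$ holds there.

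Given $(M,s)$, add a new world $r$ that is blank except that $\Sigma_a(r)=\wp(s)$. The old worlds keep their colours. Since $\psi_q\equiv\delta_q((\psi_p)_p)$, the colour of $r$ depends only on the set of colours in $s$. Hence so does membership of $(M,s)$ in $\mathcal K$.

Let $\chi_b$ be the conjunction of $\psi_q$'s and negated $\psi_q$'s that defines colour $b$. By downward closure, $\mathcal K$ is defined by $\bigsqcup_B\bigvee_{b\in B}\chi_b$, where $B$ ranges over the colour sets of members of $\mathcal K$. The other inclusion follows from (4). ∎

A model is *epistemic* if $w\in\sigma_a(w)$ always holds and $v\in\sigma_a(w)$ implies $\Sigma_a(v)=\Sigma_a(w)$.

**Corollary 18.** *For models of arbitrary size, both parts of Theorem 2 hold in restriction to epistemic models.*

*Proof.* Let $M$ be epistemic and $T=M^\kappa_w$. Each non-root node is a child for exactly one agent. Keep the nodes whose path from the root never uses the same agent twice in succession.

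For a kept node $n$ and an agent $a$ other than the one leading to $n$, give all members of $\{n\}\cup\sigma_a(n)$ the inquisitive state $\Sigma_a(n)\cup\{\{n\}\}$ for agent $a$. For each $a$ these sets partition the kept nodes, so we obtain an epistemic model $T^e$. Its projection to $M$ is a homomorphism because $M$ is epistemic.

The states of $\mathrm{lf}(T^e)$ are $\emptyset$, the singleton of the root, and the sets $s$ and $s\cup\{n\}$ for non-empty $s\subseteq\sigma_a(n)$, with $n$ and $a$ as above. Each such $s$ determines $n$ and $a$. So $\mathrm{lf}(T^e)$ is uniformly MSO-interpretable in $\mathrm{lf}(T)$, using two copies of the second sort.

Translate the given invariant formula through this interpretation and apply Proposition 15. For full models, first pass to $\mathsf{MSO}_0$. ∎

### 6.4 The Optimal Modal Depth

For a formula of quantifier rank $q$, the proof in [1] states modal depth $2^q$. Its cut-off observation already points to half that value, which turns out to be exact.

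**Proposition 19.** *Consider one agent and at least one atom. Over each of the four classes of [1], a $\sim$-invariant $\varphi(x)\in\mathsf{FO}$ of rank $q\ge1$ is equivalent to an InqML formula of depth at most $2^{q-1}$. For every $q\ge3$ this bound is attained.*

The proof is in Appendix A.4.

## 7 Conclusion

Adding fixed points to InqML accounts for all invariant first-order properties of full models. Over the four classes of [1], it accounts for all invariant monadic second-order properties. Both statements survive the restriction to finite models.

We have not settled the case of *finite* epistemic models with several agents. The expansions of Section 6 are infinite, and the linking operations of Section 4 do not preserve the epistemic conditions. The problem is akin to characterising two-way bisimulation-invariant MSO in the finite, where a characterisation is known for parameter-free monadic least fixed point logic [16].

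## A Appendix

### A.1 Proof of Lemma 8

A variable is generated by a single exit, and a union by the union of generating sets. A composition is generated by linking each exit of an outer generator to the root of its own copy of an appropriate inner generator.

By Lemma 4, $\nabla\lambda$ is generated by the pieces that consist of a root and a set of exits, where the root has a description over the exits that the labelling sends to $\lambda$.

Now consider a system $y_n=f_n(\bar x,\bar y)$, and fix proper generators for each $f_n$. A *gluing* is formed from finitely many disjoint *components*. Each component has a sort $n$ and is a copy of a generator of $f_n$. Every exit labelled $y_m$ is linked to the root of some component of sort $m$. We claim that the gluings rooted at the root of a component of sort $n$ generate the $n$-th component of the greatest solution.

Given a homomorphism from a gluing to $M$ that respects the parameters, the images of the component roots, grouped by sort, form a post-fixed point. So they lie in the greatest solution $(B_n)$.

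Conversely, for each $n$ and each $w\in B_n$, choose a generator and a map witnessing $w\in f_n^M(\bar A,\bar B)$. Link each $y_m$-exit with image $v$ to the root of the generator chosen for $(m,v)$. Since $M$ is finite, this is a gluing, and the chosen maps combine to a homomorphism. ∎

### A.2 Proof of Lemma 9

We use the standard identities $\nu(fg)=f(\nu(gf))$ and $\nu(ff)=\nu f$.

Let $f\simeq f'$, and let $k$ be a proper unary operator. Clearly $fk\simeq f'k$. Also $kf\simeq kf'$, by (T3) and the identity $\nu(kfg)=k(\nu(fgk))$. In the same way $\theta(\nu(gf))=\theta(\nu(gf'))$. Therefore
$$\theta(\nu f)=\theta(\nu(ff))=\theta(\nu(f'f))=\theta(\nu(f'f'))=\theta(\nu f').$$

It remains to bound the number of classes. By (T3), the first condition in the definition of $\simeq$ depends only on a partial function on the finite set $\wp(\Theta)$.

For the second condition, let $s$ be a proper piece, and assign a proper piece $d_e$ to each exit $e$ of $s$. Form the model $s\langle d_e\rangle$ by linking each $e$ to the root of a private copy of $d_e$, and all exits of these copies to the root of $s$. The *profile* of a set $\mathcal X$ of proper pieces consists of the pairs $(B,\tau)\in\wp(\Theta)\times\Theta$ such that $\tau=\theta(s\langle d_e\rangle)$ for some $s\in\mathcal X$ and some $d_e$ with types in $B$. There are finitely many profiles.

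Suppose $f$ and $f'$ have proper generating sets $\mathcal X$ and $\mathcal X'$ with the same profile. We show $\theta(\nu(fg))\subseteq\theta(\nu(f'g))$, which suffices by symmetry.

Let $A$ be a gluing for the system $y=(f\cup f')(z)$, $z=g(y)$, rooted at a component of sort $y$. By A.1 and induction, it is enough to replace one $y$-component $s\in\mathcal X$ by a member of $\mathcal X'$, keeping the other components and the type of $A$.

Let $r$ be the root of $s$. Obtain $D$ from $A$ by deleting the other elements of this component and making $r$ an exit. Each exit $e$ of $s$ is linked in $A$ to the root of a $z$-component. Let $d_e$ be $D$ with that root, and put $B=\{\theta(d_e)\}_e$. There is an evident homomorphism $s\langle d_e\rangle\to(A,r)$, so $(B,\theta(A,r))$ lies in the common profile.

Hence $\theta(s'\langle d'_{e'}\rangle)=\theta(A,r)$ for some $s'\in\mathcal X'$ and pieces $d'_{e'}$ with types in $B$. Applying (T2) one exit at a time, we may take each $d'_{e'}$ to be one of the $d_e$.

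Form $A'$ from $D$ and $s'$ by linking $r$ to the root $r'$ of $s'$, and each exit $e'$ to the root of $d'_{e'}$ in $D$. This is a gluing with $s'$ in place of $s$. There is a homomorphism $s'\langle d'_{e'}\rangle\to(A',r')$, so $\theta(A',r')=\theta(A,r)$.

If the root $a$ of $A$ is $r$, we are done. Otherwise, regard $D$ with root $a$ as a context. Then $(A,a)\sim D[(A,r)]$ and $(A',a)\sim D[(A',r')]$, so the two have the same type by (T1) and (T2). ∎

### A.3 Proof of Lemma 14

The root is definable, so we may work with sentences. Use the syntax with set variables only, and let stars carry the values of the free variables.

The atomic formulae are $X\subseteq Y$, "$p$ holds throughout $X$", and "no element of $X$ is related to an element of $Y$" for membership and for each $E_a$. Every element and every related pair lies in some star, and atoms can be tested at the centre. So each atomic formula is recognised by a one-state automaton. Disjunction corresponds to disjoint union of automata.

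To quantify existentially over a set of worlds, record each node's membership in its automaton state. For a set of information states, record in the automaton state whether $\emptyset$ belongs to it, and pass this bit on unchanged. Each non-empty information state lies in exactly one star, so its membership can be guessed within $\Delta_q$.

For negation, consider the acceptance game. In position $(n,q)$, the first player chooses a labelling $\ell$ of the star of $n$ in $\Delta_q$, and the second chooses a child. By positional determinacy [13], the tree is rejected iff the second player has a positional strategy that wins from all initial states.

This holds iff the nodes can be labelled by relations $\rho(n)\subseteq Q\times Q$ such that:

1. the root carries $\{(q,q):q\text{ initial}\}$;
2. for each $q$ in the range of $\rho(n)$ and each labelling $\ell$ of the star of $n$ in $\Delta_q$, some child $u$ has $(q,\ell(u))\in\rho(u)$;
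3. along each branch, every infinite sequence of states threaded through the successive relations violates the parity condition.

Indeed, a positional strategy yields $\rho$ by recording the transitions that occur in its plays. Conversely, condition 2 defines a strategy, which wins by condition 3.

Condition 2 is an isomorphism-invariant condition on stars. Condition 3 is an ω-regular condition on branches, so a deterministic parity word automaton can check it along all branches at once. Their product is the required tree automaton. ∎

### A.4 Proof of Proposition 19

Put $n=2^{q-1}$.

*Upper bound.* We use the locality argument of [1, 15]. Suppose $(\mathfrak A,a)$ and $(\mathfrak B,b)$ have isomorphic Gaifman neighbourhoods of radius $2^q$. Then $a$ and $b$ satisfy the same formulae of rank $q$ in the disjoint sum of $q+1$ copies of each structure.

To see this, let the second player associate a map with each pebble pair in the Ehrenfeucht–Fraïssé game, starting with the given isomorphism. In round $m$, she answers a move within distance $2^{q-m}$ of an earlier pebble by that pebble's map. She answers any other move by an isomorphism onto an unused copy. After round $m$, pebbles with different maps are more than $2^{q-m}$ apart on both sides, so she wins.

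Given $M$, let $M'$ have worlds $W\times\{0,\dots,n+1\}$. Level $i$ copies $\Lambda$ into level $i+1$, and the last level copies it into itself. Let $M''$ consist of the levels up to $n$, with $\Sigma=\{\emptyset\}$ on level $n$.

Delete the empty state from $\mathrm{lf}(M')$ and $\mathrm{lf}(M'')$. It is related to all worlds in the same way, so $\varphi$ can be rewritten for such structures without increasing its rank. Give height $2i$ to the worlds on level $i$, and height $2i-1$ to the states consisting of such worlds. Gaifman edges join consecutive heights, and the two structures agree up to height $2n=2^q$.

The locality argument and invariance now show that $\varphi$ has the same value at $(w,0)$ in $M'$ and in $M''$. The former is bisimilar to $(M,w)$. The bisimulation class of the latter depends only on the $\sim^n$-class of $(M,w)$. So $\varphi$ is $\sim^n$-invariant, and is equivalent to a disjunction of the depth-$n$ characteristic formulae of [1].

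*Lower bound.* Let $q\ge3$, and consider the modal formula
$$\Box p\wedge\Diamond^{n-2}(\Box\neg p\wedge\Diamond\Diamond\top).\tag{5}$$
The accessibility relation $R$, given by $v\in\sigma(u)$, is definable with rank 1. So $R^{2^{j-1}}$ is definable with rank $j$. Put
$$\beta_2(u,x)=\forall v(Ruv\to\neg Pv)\wedge\exists v\big(Ruv\wedge\exists s(Evs\wedge\neg(Exs\wedge Eus))\big),$$
$$\beta_{j+1}(z,x)=\exists u\big(R^{2^{j-1}}zu\wedge\beta_j(u,x)\big).$$
Then $\beta_j$ has rank $j$, and $\forall v(Rxv\to Pv)\wedge\beta_q(x,x)$ has rank $q$.

If $p$ holds throughout $\sigma(x)$ and fails throughout $\sigma(u)$, then $Exs\wedge Eus$ says exactly that $s=\emptyset$. Since $2+4+\dots+2^{q-2}=n-2$, our formula is equivalent to (5) in every relational model.

Finally, take the chains $w_0,\dots,w_n$ and $w_0,\dots,w_{n-1}$, with $\Sigma(w_i)=\wp(\{w_{i+1}\})$, with $\{\emptyset\}$ at the last world, and with $p$ true only at $w_1$. They are $(n-1)$-bisimilar at $w_0$, but only the first satisfies (5). So no formula of depth below $n$ is equivalent to it. ∎
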